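\documentclass[a4paper, reqno, 11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmAp}{Theorem A$'$}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\app}{\mathrm{app}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\diag}{diag}
\newcommand{\step}[2]{\medskip\noindent\underline{\em Step #1} #2.\par\smallskip\noindent}

\numberwithin{equation}{section}

\begin{document}

\title[Accelerated reconnection through the maximum principle]{Accelerated magnetic reconnection through the maximum principle for MHD equations}
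\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Ciampa and Luc\`a on structurally stable accelerated reconnection for the three-dimensional periodic MHD equations with zero viscosity and small resistivity $\eta$. The proof uses one explicit approximate solution, the maximum principle and the basic energy estimate. It needs no theorem on enhanced dissipation. It also lowers the bound on the reconnection time from $C\eta^{-1/2}|\ln\eta|$ to $3\eta^{-1/3}$.
\end{abstract}

\maketitle

\section{Introduction}

An inviscid incompressible conducting fluid of resistivity $\eta>0$ is governed by the magnetohydrodynamic system
\begin{equation}\label{eq:mhd}\tag{MHD}
\begin{cases}
\partial_t u+(u\cdot\nabla)u+\nabla p=(b\cdot\nabla)b,\\
\partial_t b+(u\cdot\nabla)b=(b\cdot\nabla)u+\eta\Delta b,\\
\dive u=\dive b=0,\\
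u(0,\cdot)=u^\ini,\quad b(0,\cdot)=b^\ini,
\end{cases}
\end{equation}
for the velocity $u$, the magnetic field $b$ and the total pressure $p$. We pose it on $\T^3:=(\R/2\pi\Z)^3$; the passage to $\R^3/\Z^3$ is a rescaling, carried out at the end of the proof. For $\eta=0$ the flow carries the integral lines of a regular field $b$ along with it. For $\eta>0$ their topology can change, and this is called \emph{magnetic reconnection}; see \cite{PF} for the physical background.

Caro, Ciampa and Luc\`a \cite{CCL} gave the first rigorous examples, for the viscous system, after the work \cite{ELP} on vortex reconnection. Examples in $\R^3$ and for compressible fluids can be found in \cite{LP,CDP}. In \cite{CCL} the change is driven by diffusion alone, which needs a time of order $\eta^{-1}$ to act on a field of unit length scale. Ciampa and Luc\`a \cite{CL} then showed that advection can shorten this time, in the following sense.

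\begin{defn}\label{def:acc}
Let $\lambda_{\mathrm{rec}}:(0,\eta_0)\to(0,1)$ be continuous and increasing, with $\eta/\lambda_{\mathrm{rec}}(\eta)\to0$ as $\eta\to0$. A family of solutions of \eqref{eq:mhd}, indexed by $\eta\in(0,\eta_0)$, shows \emph{accelerated reconnection with rate} $\lambda_{\mathrm{rec}}$ if for each $\eta$ there are times $t_1,t_2$, at most $1/\lambda_{\mathrm{rec}}(\eta)$ apart, such that no homeomorphism of $\T^3$ takes the integral lines of $b(t_1)$ to integral lines of $b(t_2)$.
\end{defn}

Their main theorem reads as follows.

\begin{thmA}[Ciampa--Luc\`a \cite{CL}]
Let $r>5/2$. There are constants $\eta_0,c_1,c_2>0$ depending only on $r$, and for every $\eta\in(0,\eta_0)$ a divergence-free pair $(u^\ini_\eta,b^\ini_\eta)\in H^r(\T^3)$ and a radius $c(r,\eta)>0$, with the following property. For any divergence-free datum satisfying
\[
\|u^\ini-u^\ini_\eta\|_{H^r}+\|b^\ini-b^\ini_\eta\|_{H^r}\le c(r,\eta),
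\]
the solution of \eqref{eq:mhd} exists up to time $2c_2\eta^{-1/2}|\ln\eta|$, the field $b(t)$ has a zero for every $t\in[0,c_1]$, and it has no zero for
\[
c_2\,\eta^{-1/2}|\ln\eta|\le t\le 2c_2\,\eta^{-1/2}|\ln\eta|.
\]
These solutions show accelerated reconnection with rate $c_2\eta^{1/2}/|\ln\eta|$.
\end{thmA}

We prove a stronger and more explicit statement. Set
\begin{equation}\label{eq:data}
U:=(\sin x_2,\,0,\,0),\qquad
b^\e:=(\e\sin x_2,\ \e\sin x_3,\ 1-2\cos x_1\cos x_2).
\end{equation}
Both fields are divergence-free.

\begin{thmAp}
Let $r>5/2$. There are constants $\eta_0,c_1,\delta\in(0,1)$ and $c_3>0$, depending only on $r$, with the following property. Let $0<\eta<\eta_0$, $T\ge1$ and $0<\e\le\exp(-c_3T^{r+2})$, and let $u^\ini,b^\ini$ be divergence-free with
\begin{equation}\label{eq:ball}
\|u^\ini-U\|_{H^r}+\|b^\ini-b^\e\|_{H^r}\le\delta\e .
\end{equation}
Then \eqref{eq:mhd} has a unique strong solution on $[0,T]$, and
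\begin{itemize}
\item[$(i)$] $b(t)$ has a hyperbolic zero for every $t\in[0,c_1]$;
\item[$(ii)$] $b_3(t,x)\ge1/4$ for every $x\in\T^3$, whenever $3\eta^{-1/3}\le t\le T$.
\end{itemize}
\end{thmAp}

Thus the rate can be taken to be $\eta^{1/3}/3$. As in \cite{CL}, the data are small perturbations of a fixed pair. No small length scale is put in by hand, and the acceleration is due to the flow; see Remark \ref{rem:flow}.

The geometry of the example comes from \cite{CL}. There the Kolmogorov flow $U$ stirs a vertical field that has positive mean and changes sign, and the perturbation $\e(\sin x_2,\sin x_3,0)$ creates a hyperbolic zero. The $H^r$ stability estimate is the classical one, also used in \cite{CL}. We replace the two long parts of that proof.

\begin{itemize}
\item \emph{Loss of the zeros.} In \cite{CL} the $L^2$ decay theorem of Bedrossian and Coti Zelati \cite{BCZ} is lifted to $H^r$ by a Littlewood--Paley argument, and then to $L^\infty$ by embedding. But it is enough for the vertical field to be positive at one instant, because the maximum principle then keeps it positive. So one only needs its oscillation to drop by a fixed factor. We choose an oscillation that vanishes on the critical lines of the shear, and we read this drop off an explicit approximate solution.
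\item \emph{Persistence of a zero.} The zero degenerates as $\e\to0$, and in \cite{CL} it is followed through a quantitative implicit function and contraction argument. We divide the first two components of $b$ by $\e$. This leaves the zeros where they are, and it makes $b(t)$ a small $C^1$ perturbation of a single field that depends on neither $\e$ nor $\eta$.
\end{itemize}

The approximate solution is classical. It is Kelvin's solution for the Couette flow \cite{Kelvin} with the local shear rate inserted, as in the analysis of shear-augmented diffusion by Rhines and Young \cite{RY}. Rigorous decay estimates on individual streamlines, far more general than what we need, are proved in \cite{GLM,He}; we do not use them. The paper \cite{CL} also contains a decay estimate in Sobolev norms (Theorem B) and a result for a stochastically forced system (Theorem C). We neither use nor reprove these.

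\subsection*{Outline of the paper}
Section \ref{sec:prel} collects a few standard facts. Section \ref{sec:pert} treats the reference solution and its stability. Theorems A$'$ and A are proved in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:prel}

Throughout, $r>5/2$ is fixed, $0<\eta\le1$, and $C$ denotes a positive constant depending at most on $r$. We write $\langle D\rangle^r:=(1-\Delta)^{r/2}$ and $\|f\|_{H^r}:=\|\langle D\rangle^rf\|_{L^2}$.

\subsection{Sobolev inequalities}
The space $H^r$ is an algebra. Fixing $s\in(5/2,r)$ and $\theta:=1-s/r$, we have
\begin{equation}\label{eq:interp}
\|f\|_{C^1}\le C\|f\|_{H^s}\le C\|f\|_{L^2}^{\theta}\|f\|_{H^r}^{1-\theta}.
\end{equation}
We also need a simple case of the Kato--Ponce inequality \cite{KP}:
\begin{equation}\label{eq:kp}
\big\|[\langle D\rangle^r,a\cdot\nabla]f\big\|_{L^2}\le C\|a\|_{H^r}\|f\|_{H^r}.
\end{equation}
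On the torus it follows from the bound
\[
|\langle k\rangle^r-\langle l\rangle^r|\,|l|\le C\big(\langle k-l\rangle^r\langle l\rangle+\langle k-l\rangle\langle l\rangle^r\big),
\]
from Young's inequality $\ell^2*\ell^1\subset\ell^2$, and from $\sum_k\langle k\rangle|\hat f(k)|\le C\|f\|_{H^r}$.

\subsection{Zeros of vector fields}\label{sec:zeros}
A zero $x$ of $F\in C^1(\T^3;\R^3)$ is \emph{non-degenerate} if $\nabla F(x)$ is invertible. It is \emph{hyperbolic} if $\nabla F(x)$ has no eigenvalue on the imaginary axis. By the implicit function theorem, the fields having a non-degenerate zero form an open subset of $C^1$.

If $\dive F=0$, every non-degenerate zero is hyperbolic. Indeed, $\nabla F(x)$ is a real traceless $3\times3$ matrix, so a pair of eigenvalues $\pm i\omega\ne0$ would force the third one to vanish.

\section{Perturbative analysis}\label{sec:pert}

\subsection{The reference solution}
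Let $B=B(t,x_1,x_2)$ be the global smooth solution of the linear problem
\begin{equation}\label{eq:B}
\mathcal LB=0,\qquad B(0)=1-2\cos x_1\cos x_2,\qquad
\mathcal L:=\partial_t+\sin x_2\,\partial_1-\eta\Delta,
\end{equation}
and put $\tilde b:=(0,0,B)$. We have $(U\cdot\nabla)U=0$, and $\tilde b\cdot\nabla=B\partial_3$ annihilates both $U$ and $\tilde b$. Hence $(U,\tilde b)$ solves \eqref{eq:mhd} with $p=0$.

The first lemma contains all the enhanced dissipation that we need.

\begin{lem}\label{lem:positive}
There is an absolute constant $\eta_0\in(0,1)$ such that, if $0<\eta<\eta_0$, then $B(t,\cdot)\ge1/2$ for all $t\ge t_*:=3\eta^{-1/3}$.
\end{lem}

\begin{proof}
Define
\[
B_\app:=1-2A\cos\varphi,\qquad \varphi:=x_1-t\sin x_2,\qquad
A:=\cos x_2\,\exp\big(-\tfrac13\eta t^3\cos^2x_2\big),
\]
so that $B_\app(0)=B(0)$. The phase satisfies $(\partial_t+\sin x_2\,\partial_1)\varphi=0$, and
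\[
\Delta(A\cos\varphi)=\big(\partial_2^2A-A-t^2A\cos^2x_2\big)\cos\varphi
+t\big(2\cos x_2\,\partial_2A-A\sin x_2\big)\sin\varphi .
\]
Since $\partial_tA=-\eta t^2A\cos^2x_2$, the terms containing $t^2$ cancel in $\mathcal LB_\app$, and
\[
\mathcal LB_\app=2\eta\Big[\big(\partial_2^2A-A\big)\cos\varphi
+t\big(2\cos x_2\,\partial_2A-A\sin x_2\big)\sin\varphi\Big].
\]
For $0\le t\le t_*$ we have $\frac13\eta t^3\le9$, so $A$, $\partial_2A$ and $\partial_2^2A$ are bounded by an absolute constant. Thus $|\mathcal L(B-B_\app)|\le C\eta(1+t_*)$ on this interval. The maximum principle gives
\begin{equation}\label{eq:error}
\sup_{0\le t\le t_*}\|B(t)-B_\app(t)\|_{L^\infty}\le C\eta\,t_*(1+t_*)\le 12\,C\eta^{1/3}\le\tfrac16,
\end{equation}
provided $\eta_0$ is small enough. With $z:=|\cos x_2|$, at time $t_*$ we have
\[
|A|=ze^{-9z^2}\le\frac{z}{1+9z^2}\le\frac16 .
\]
Therefore $B(t_*)\ge1-\frac13-\frac16=\frac12$. By the maximum principle again, $\min B(t,\cdot)$ is nondecreasing in $t$.
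\end{proof}

The second lemma records the polynomial growth of derivatives in a shear flow; compare the remark after the proof of Theorem B$'$ in \cite{CL}, credited there to Coti Zelati and Dolce.

\begin{lem}\label{lem:growth}
Uniformly in $\eta\in(0,1]$,
\[
\|B(t)\|_{H^{r+1}}\le C(1+t)^{r+1}\quad(t\ge0),\qquad
\|B(t)-B(0)\|_{L^2}\le Ct\quad(0\le t\le1).
\]
\end{lem}

\begin{proof}
Every smooth $g$ satisfies $\|g(t)\|_{L^2}\le\|g(0)\|_{L^2}+\int_0^t\|\mathcal Lg\|_{L^2}\,\de\tau$. By the Leibniz rule, $\mathcal L\,\partial_1^i\partial_2^jB$ is a combination, with bounded coefficients, of the functions $\partial_1^{i+1}\partial_2^lB$ with $l<j$. Induction on $j$ gives $\|\partial_1^i\partial_2^jB(t)\|_{L^2}\le C_{i,j}(1+t)^j$ for all $i$ and $j$. The first bound follows by interpolation between integer orders. The second follows from $\|\partial_tB\|_{L^2}\le C\|B\|_{H^2}$.
\end{proof}

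\subsection{Stability estimates}
For divergence-free pairs $Z=(u,b)$ and $W=(v,m)$, set
\[
Q(Z,W):=\mathbb P\big((u\cdot\nabla)v-(b\cdot\nabla)m,\ (u\cdot\nabla)m-(b\cdot\nabla)v\big),
\qquad \mathcal DW:=(0,\Delta m),
\]
where the Leray projector $\mathbb P$ acts on each entry. Then \eqref{eq:mhd} reads $\partial_tZ+Q(Z,Z)=\eta\mathcal DZ$. Integration by parts gives $(Q(Z,W),W)_{L^2}=0$. Applying this identity with $\langle D\rangle^rW$ in place of $W$ and using \eqref{eq:kp}, we obtain the first of the bounds
\begin{equation}\label{eq:Q}
\begin{gathered}
|(Q(Z,W),W)_{H^r}|\le C\|Z\|_{H^r}\|W\|_{H^r}^2,\\
\|Q(W,Z)\|_{H^r}\le C\|W\|_{H^r}\|Z\|_{H^{r+1}},\qquad
\|Q(Z,W)\|_{L^2}\le C\|Z\|_{H^r}\|W\|_{H^r}.
\end{gathered}
\end{equation}
The other two hold because $H^r$ is an algebra contained in $L^\infty$.

By a \emph{strong solution} on $[0,T]$ we mean one that is bounded in $H^r$ and Lipschitz in time with values in $L^2$. By \eqref{eq:interp} it belongs to $C([0,T];C^1)$. Strong solutions are unique, because the difference $W$ of two of them, $Z$ and $Z+W$, satisfies $\frac{\de}{\de t}\|W\|_{L^2}^2\le C\|\nabla Z\|_{L^\infty}\|W\|_{L^2}^2$. They therefore coincide with the usual local solutions in $H^r$.

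\begin{prop}\label{prop:stab}
There is $K>0$, depending only on $r$, with the following property. Let $\tilde Z:=(U,\tilde b)$, $T\ge1$ and $K_T:=\exp(KT^{r+2})$. If $W^\ini$ is a divergence-free pair with $K_T\|W^\ini\|_{H^r}\le1$, then \eqref{eq:mhd} has a strong solution $\tilde Z+W$ on $[0,T]$ with datum $\tilde Z(0)+W^\ini$, and for $0\le t\le T$
\begin{equation}\label{eq:stab}
\|W(t)\|_{H^r}\le K_T\|W^\ini\|_{H^r},\qquad
\|W(t)-W^\ini\|_{L^2}\le t\,K_T\|W^\ini\|_{H^r}.
\end{equation}
\end{prop}

\begin{proof}
This is the usual energy method; see \cite[Chapter 3]{MB}. The equation for $W$ is
\[
\partial_tW+Q(\tilde Z+W,W)+Q(W,\tilde Z)=\eta\mathcal DW .
\]
Project the equation and the datum onto the frequencies $|k|\le n$, and let $W_n$ solve the resulting ODE. The projection is orthogonal in both $L^2$ and $H^r$. Moreover $(\mathcal DW_n,W_n)_{H^r}\le0$ and $\|\eta\mathcal DW_n\|_{L^2}\le\|W_n\|_{H^r}$. Lemma \ref{lem:growth} gives $\|\tilde Z\|_{H^{r+1}}\le CT^{r+1}$ on $[0,T]$. So, as long as $t\le T$ and $\|W_n\|_{H^r}\le1$, the bounds \eqref{eq:Q} yield
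\[
\frac12\frac{\de}{\de t}\|W_n\|_{H^r}^2\le C_0T^{r+1}\|W_n\|_{H^r}^2,\qquad
\|\partial_tW_n\|_{L^2}\le C_0T^{r+1}\|W_n\|_{H^r},
\]
with $C_0=C_0(r)$. Take $K:=2C_0$. Gr\"onwall's lemma gives
\[
\|W_n(t)\|_{H^r}\le K_T^{1/2}\|W^\ini\|_{H^r}\le K_T^{-1/2}<1 .
\]
Hence $W_n$ exists and obeys these bounds on all of $[0,T]$. Since $C_0T^{r+1}\le K_T^{1/2}$, we also have $\|\partial_tW_n\|_{L^2}\le K_T\|W^\ini\|_{H^r}$. By the Arzel\`a--Ascoli theorem and \eqref{eq:interp}, a subsequence converges in $C([0,T];C^1)$. The limit solves the equation and satisfies \eqref{eq:stab}.
\end{proof}

\section{The reconnection scenario}\label{sec:proof}

\begin{proof}[Proof of Theorem A$'$]
Let $\eta_0$ be given by Lemma \ref{lem:positive}. The constants $c_1,\delta\in(0,1)$ are chosen in Step 2.

\step{1}{Existence up to time $T$}
Set $W^\ini:=(u^\ini-U,\ b^\ini-\tilde b(0))$. By \eqref{eq:data} and \eqref{eq:ball},
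\[
\|W^\ini\|_{H^r}\le\Gamma\e,\qquad \Gamma:=1+\|(\sin x_2,\sin x_3,0)\|_{H^r}.
\]
Let $C_S\ge1$ be a constant for the embedding $H^r\subset L^\infty$, and put $c_3:=K+\ln(4C_S\Gamma)$. The hypothesis on $\e$ gives $C_SK_T\Gamma\e\le1/4$. Proposition \ref{prop:stab} then provides a strong solution $(u,b)=(U+v,\ \tilde b+m)$ on $[0,T]$, with
\begin{equation}\label{eq:long}
\|m(t)\|_{L^\infty}\le\tfrac14\qquad(0\le t\le T).
\end{equation}
Since $K_1\le K_T$, the proposition also applies with $T$ replaced by $1$. By uniqueness,
\begin{equation}\label{eq:short}
\|m(t)\|_{H^r}\le C\e,\qquad \|m(t)-m(0)\|_{L^2}\le C\e t\qquad(0\le t\le1),
\end{equation}
where $C=K_1\Gamma$ depends only on $r$.

\step{2}{A zero at short times}
Let $S:=\diag(\e^{-1},\e^{-1},1)$, a matrix of norm $\e^{-1}$. The field
\[
F:=Sb^\e=(\sin x_2,\ \sin x_3,\ 1-2\cos x_1\cos x_2)
\]
depends on no parameter. It vanishes at $x^*=(\pi/3,0,0)$, where
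\[
\nabla F(x^*)=\begin{pmatrix}0&1&0\\0&0&1\\ \sqrt3&0&0\end{pmatrix}
\]
is invertible. So there is an absolute constant $\kappa>0$ such that every field within distance $\kappa$ of $F$ in $C^1$ has a non-degenerate zero.

Since $S\tilde b=\tilde b$, we can write
\[
Sb(t)-F=\big(\tilde b(t)-\tilde b(0)\big)+S\big(m(t)-m(0)\big)+S\big(b^\ini-b^\e\big).
\]
We bound the three terms by Lemma \ref{lem:growth}, \eqref{eq:short} and \eqref{eq:ball}, respectively. For $0\le t\le1$ this gives
\[
\|Sb(t)-F\|_{H^r}\le C,\qquad \|Sb(t)-F\|_{L^2}\le C(t+\delta).
\]
By \eqref{eq:interp}, $\|Sb(t)-F\|_{C^1}\le C(t+\delta)^\theta$. Choose $c_1=\delta\in(0,1)$, depending only on $r$, so that $C(2\delta)^\theta\le\kappa$. Then $Sb(t)$ has a non-degenerate zero for every $t\in[0,c_1]$. As $S$ is a constant invertible matrix, the same point is a non-degenerate zero of $b(t)$. It is hyperbolic because $\dive b=0$ (Subsection \ref{sec:zeros}). This proves $(i)$.

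\step{3}{No zeros at long times}
For $3\eta^{-1/3}\le t\le T$, Lemma \ref{lem:positive} and \eqref{eq:long} give $b_3=B+m_3\ge\frac12-\frac14=\frac14$. This proves $(ii)$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Decrease $\eta_0$ so that $\eta_0\le e^{-3}$. Then $3\eta^{-1/3}\le\eta^{-1/2}|\ln\eta|$ for $\eta<\eta_0$. Apply Theorem A$'$ with
\[
T:=2\eta^{-1/2}|\ln\eta|,\qquad \e:=\exp(-c_3T^{r+2}),
\]
and take $(u^\ini_\eta,b^\ini_\eta):=(U,b^\e)$, $c(r,\eta):=\delta\e$ and $c_2:=1$. This gives the assertions on existence and on zeros.

A zero is an integral line consisting of a single point, and a field without zeros has no such line. Hence no homeomorphism takes the integral lines of $b(0)$ to those of $b(T/2)$. Definition \ref{def:acc} is thus satisfied with $\lambda_{\mathrm{rec}}(\eta)=2/T=\eta^{1/2}/|\ln\eta|$.

Finally, $(u,b)$ solves \eqref{eq:mhd} on $\T^3$ with resistivity $4\pi^2\eta$ if and only if $(2\pi)^{-1}(u,b)(t,2\pi x)$ solves it on $\R^3/\Z^3$ with resistivity $\eta$. This change of variables keeps the time variable, maps zeros to zeros, and alters $H^r$ norms by bounded factors. Since $3(4\pi^2\eta)^{-1/3}\le3\eta^{-1/3}$, the theorem holds on $\R^3/\Z^3$ as well, with smaller $\eta_0$ and $c(r,\eta)$.
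\end{proof}

\begin{rem}\label{rem:flow}
The acceleration is caused by the flow. If $U$ is replaced by $0$, the vertical field with the same datum is $1-2e^{-2\eta t}\cos x_1\cos x_2$, and it has zeros until time $(\ln2)/(2\eta)$. With the flow, the reference field loses its last zero between the times $\eta^{-1/3}$ and $3\eta^{-1/3}$. The upper bound is Lemma \ref{lem:positive}. For the lower bound, note that $B$ has mean $1$, while \eqref{eq:error} gives $B(t,0,0)\le1-2e^{-1/3}+\frac16<0$ for $t\le\eta^{-1/3}$.
\end{rem}

\begin{rem}
As in \cite{CL}, the size $\e$ of the perturbation and the radius of stability depend on $\eta$, because the solution has to exist for a time that grows as $\eta\to0$. We do not obtain a stable example whose datum is independent of $\eta$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BCZ} J. Bedrossian, M. Coti Zelati, \emph{Enhanced dissipation, hypoellipticity, and anomalous small noise inviscid limits in shear flows}, Arch. Ration. Mech. Anal. \textbf{224} (2017), 1161--1204.

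\bibitem{CCL} P. Caro, G. Ciampa, R. Luc\`a, \emph{Magnetic reconnection in magnetohydrodynamics}, arXiv:2209.09600.

\bibitem{CDP} G. Ciampa, D. Donatelli, G. Pellecchia, \emph{Large bulk viscosity limit for compressible MHD equations in critical Besov spaces}, arXiv:2602.05878.

\bibitem{CL} G. Ciampa, R. Luc\`a, \emph{Accelerated and fast magnetic reconnection through enhanced resistive dissipation for MHD equations}, arXiv:2510.06801.

\bibitem{ELP} A. Enciso, R. Luc\`a, D. Peralta-Salas, \emph{Vortex reconnection in the three dimensional Navier--Stokes equations}, Adv. Math. \textbf{309} (2017), 452--486.

\bibitem{GLM} V. Gardner, K. L. Liss, J. C. Mattingly, \emph{A pathwise approach to the enhanced dissipation of passive scalars advected by shear flows}, arXiv:2410.05657.

\bibitem{He} S. He, \emph{Localized enhanced dissipation: a hypocoercivity approach}, arXiv:2603.14657.

\bibitem{KP} T. Kato, G. Ponce, \emph{Commutator estimates and the Euler and Navier--Stokes equations}, Comm. Pure Appl. Math. \textbf{41} (1988), 891--907.

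\bibitem{Kelvin} Lord Kelvin (W. Thomson), \emph{Stability of fluid motion: rectilineal motion of viscous fluid between two parallel planes}, Philos. Mag. (5) \textbf{24} (1887), 188--196.

\bibitem{LP} R. Luc\`a, C. Pe\~na, \emph{On the topology of the magnetic lines of large solutions to the magnetohydrodynamic equations in $\R^3$}, arXiv:2505.09340.

\bibitem{MB} A. J. Majda, A. L. Bertozzi, \emph{Vorticity and Incompressible Flow}, Cambridge University Press, 2002.

\bibitem{PF} E. Priest, T. Forbes, \emph{Magnetic Reconnection: MHD Theory and Applications}, Cambridge University Press, 2000.

\bibitem{RY} P. B. Rhines, W. R. Young, \emph{How rapidly is a passive scalar mixed within closed streamlines?}, J. Fluid Mech. \textbf{133} (1983), 133--145.

\end{thebibliography}

\end{document}
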